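\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\underline{\rm bc}}

\title{Which families of graphs are\\ strongly polynomial subsequences?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of graphs $(H_\bk)$, $\bk\in\N^h$, is strongly polynomial when $\hom(G,H_\bk)$ is a polynomial in $\bk$ for every graph $G$. Garijo, Goodall and Ne\v{s}et\v{r}il proved that finitely many such sequences cover any family of bounded branching core size. We replace this hypothesis by a necessary and sufficient one: when the covering sequence may have complex edge weights, a recursively enumerable family can be covered if and only if its homomorphism numbers are polynomials in finitely many integer parameters. The hypercubes can be covered in this way, but not with real weights.

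For coverings by simple graphs we prove a dichotomy. Among graphs that exclude a fixed star forest, bounded branching core size is necessary as well as sufficient. Among star forests, no graph parameter gives a criterion, because there are continuum many essentially different strongly polynomial sequences. This also disproves the conjecture of Goodall, Ne\v{s}et\v{r}il and Ossona de Mendez that strongly polynomial sequences arise from quantifier-free interpretations of basic structures.
\end{abstract}

\section{Introduction}
\subsection{Motivation}

The chromatic polynomial counts homomorphisms to the terms of the sequence $(K_k)$. De la Harpe and Jaeger~\cite{HJ} began the study of other sequences that yield graph polynomials in this way, now called strongly polynomial sequences. Garijo, Goodall and Ne\v{s}et\v{r}il~\cite{GGN} considered the problem of recognizing their terms: when can a given family of graphs be split into finitely many subsequences of strongly polynomial sequences? Their main theorem says that bounded branching core size is sufficient. They showed that it is not necessary and asked for a partial converse. They also raised the question of whether a family with polynomial homomorphism numbers always extends to a full sequence, proposing the hypercubes as a test case.

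The most general construction known since then is due to Goodall, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{GNO}. It uses quantifier-free interpretations in unions of linear orders, and it includes the branching construction of~\cite{GGN}. These authors conjectured that, under mild assumptions, it produces every strongly polynomial sequence, and they proved this for sequences of bounded degree. Bogart and Jim\'enez-Salazar~\cite[Sect.~3]{BJ} record the general problem as still open.

\subsection{Outline and main results}

Section~\ref{sec:def} contains the definitions. The sequences of~\cite{GGN} may have weighted edges, and the answers depend on which weights are allowed in the terms added to the family. We therefore distinguish coverings by simple graphs, by real-weighted graphs and by complex-weighted graphs.

In Section~\ref{sec:ext} we solve the problem for complex weights. A recursively enumerable family is a strongly polynomial subsequence exactly when there are finitely many integer parameters in which all of its homomorphism numbers are polynomials (Theorem~\ref{thm:criterion}). Neither qualification can be dropped. The statement fails without recursive enumerability (Proposition~\ref{prop:re}). It also fails for real weights, since no strongly polynomial sequence with real weights contains infinitely many hypercubes (Theorem~\ref{thm:cubes}). This answers the hypercube question of~\cite{GGN}.

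The remaining sections concern simple graphs. In Section~\ref{sec:switch} we use switching components from discrete tomography to construct continuum many strongly polynomial sequences of star forests. No countable list of strongly polynomial sequences covers them, even up to reindexing and passing to subsequences (Theorem~\ref{thm:switch}). In particular, the conjecture of~\cite{GNO} is false, even when each term is required to be an induced subgraph of the next.

In Section~\ref{sec:converse} we prove the converse of the main theorem of~\cite{GGN} for all families that exclude a star forest as a subgraph (Theorem~\ref{thm:converse}). These include all families of bounded degree. In contrast to the bounded degree theorem of~\cite{GNO}, nothing is assumed about the other terms of the covering sequence. Together with Section~\ref{sec:switch}, this gives a dichotomy for every subgraph-closed class: either branching core size characterizes the subfamilies that can be covered, or no graph parameter does (Theorem~\ref{thm:dichotomy}).

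\section{Definitions}\label{sec:def}

\subsection{Homomorphism numbers}

We write $\N=\{1,2,\dots\}$ and $|\bk|=k_1+\dots+k_h$. Graphs are finite and non-empty, and are considered up to isomorphism. A {\em weighted graph} $H$ is given by a symmetric complex matrix $(a_{i,j})$, and for a multigraph $G$ we set
$$\hom(G,H)=\sum_{f:V(G)\to V(H)}\ \prod_{uv\in E(G)}a_{f(u),f(v)}.$$
This number is multiplicative over the components of $G$. For connected $G$ it is additive over disjoint unions in $H$. By Lov\'asz's theorem~\cite{Lov}, the numbers $\hom(G,H)$ determine a simple graph $H$.

\subsection{Coverable families}

A sequence $(H_\bk)$, indexed by all $\bk\in\N^h$, is {\em strongly polynomial} if $\bk\mapsto\hom(G,H_\bk)$ is a polynomial for every $G$. It is enough to check this for connected $G$.

\begin{definition}
A family $\cH$ of simple graphs is {\em coverable} if there is a strongly polynomial sequence of simple graphs having every member of $\cH$ as a term. It is {\em $\R$-coverable}, or {\em $\C$-coverable}, if there is such a sequence of graphs with real, or complex, weights.
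\end{definition}

Allowing finitely many sequences gives the same notions. Indeed, if $(F_\bj)$ and $(H_\bk)$ are strongly polynomial, then the disjoint unions $(i-1)F_\bj\cup(i-2)^2H_\bk$ form a strongly polynomial sequence in $(i,\bj,\bk)$ that contains both. Thus a family is coverable precisely when it has a finite partition into strongly polynomial subsequences.

\begin{definition}
A family $\cH$ of simple graphs is {\em polynomially parametrized} if there are a map $\kappa:\cH\to\N^h$ and polynomials $p(G;\bx)$ such that $\hom(G,H)=p(G;\kappa(H))$ for all $G$ and all $H\in\cH$.
\end{definition}

Every $\C$-coverable family is polynomially parametrized: send each member to one of its indices.

We shall use two elementary facts. First, a complex polynomial that takes rational values on a set of integer points agrees there with a rational polynomial. (Apply a $\Q$-linear projection $\C\to\Q$ to its coefficients.) In particular we take $p(G;\bx)\in\Q[\bx]$ above. Second, a polynomial that is $O(|\bk|^d)$ on $\N^h$ has degree at most $d$.

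\subsection{Branching core size}

Let $T$ be a rooted tree on $V(H)$ such that each edge of the simple graph $H$ joins a vertex to one of its ancestors. Colour each vertex by the set of levels of the ancestors adjacent to it in $H$. The {\em minimum branching core size} $\bc(H)$ is the least number of vertex orbits of the automorphism group of such a coloured rooted tree~\cite[Sect.~4.3]{GGN}. It is at least the tree-depth of $H$.

\begin{thm}[{\cite[Theorem 4.14]{GGN}}]\label{thm:GGN}
A family of simple graphs on which $\bc$ is bounded is coverable.
\end{thm}

\section{Sequences from subsequences}\label{sec:ext}

\subsection{An exact criterion}

We begin by showing that finitely many homomorphism numbers can be prescribed at will. This is a complex counterpart of the independence theorem of Erd\H{o}s, Lov\'asz and Spencer~\cite{ELS}.

\begin{lem}\label{lem:prescribe}
Let $G_1,\dots,G_s$ be distinct connected multigraphs, each with at least one edge. There is an integer $N_s$ such that, for all $N\ge N_s$ and $c\in\C^s$, some weighted graph $W$ with exactly $N$ vertices has $\hom(G_i,W)=c_i$ for $1\le i\le s$.
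\end{lem}
\begin{proof}
Let $n=\max_i|V(G_i)|$, and put $\Phi(A)=(\hom(G_i,A))_{i\le s}$ for symmetric $n\times n$ matrices $A$. The coordinates of $\Phi$ are polynomials without constant term, and they are linearly independent. To see this, choose among the graphs in a non-trivial linear combination one with the most vertices. The monomial given by an injective map of this graph arises from no other graph in the combination.

It follows that no non-zero linear form vanishes on the images of all the differentials $d\Phi_A$. Hence there are $A_1,\dots,A_s$ at which these images together span $\C^s$. The polynomial map $(A_1,\dots,A_s)\mapsto\sum_i\Phi(A_i)$ therefore has Zariski dense image. By Chevalley's theorem, the image contains a non-empty Zariski open set $U$.

The sets $U$ and $c-U$ meet, so $c$ is a sum of $2s$ values of $\Phi$. Take the disjoint union of the corresponding weighted graphs and add isolated vertices. Thus $N_s=2sn$ suffices.
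\end{proof}

We need the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Davis}: if $I\subseteq\N^h$ is recursively enumerable, then there is an integer polynomial $D$ such that $\bk\in I$ if and only if $D(\bk,\bj)=0$ for some tuple $\bj$ of positive integers.

\begin{proposition}\label{prop:extension}
Let $I\subseteq\N^h$ be recursively enumerable, and let $(H_\bk)_{\bk\in I}$ be weighted graphs. Suppose that for each $G$ there is a polynomial $p(G;\bx)$ with $\hom(G,H_\bk)=p(G;\bk)$ for $\bk\in I$. Then there is a strongly polynomial sequence $(W_{\bk,\bj})$ of weighted graphs such that, for each $\bk\in I$, we have $H_\bk=W_{\bk,\bj}$ for some $\bj$.
\end{proposition}
\begin{proof}
On $I$, the number $|V(H_\bk)|$ is given by a rational polynomial, so the set $\{(\bk,|V(H_\bk)|):\bk\in I\}$ is recursively enumerable. Let $D(\bk,n,\bj')$ be an integer polynomial defining this set as above. Write $\bu=(\bk,n,\bj')$, and let $Z$ be the set of zeros of $D$ in positive integers. For $\bu\in Z$ put $W_\bu=H_\bk$.

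Every $W_\bu$ will have exactly
$$\nu(\bu)=n+D(\bu)^2|\bu|$$
vertices. This already holds on $Z$, and off $Z$ we have $\nu(\bu)>|\bu|$.

List the connected multigraphs with at least one edge as $G_1,G_2,\dots$. Choose $1=N_0<N_1<N_2<\cdots$ as in Lemma~\ref{lem:prescribe}. For $\bu\notin Z$, let $s(\bu)$ be the largest $s$ with $N_s\le\nu(\bu)$. Each value of $s(\bu)$ is taken only finitely often.

We define the graphs $W_\bu$, $\bu\notin Z$, and polynomials $q_1,q_2,\dots$ by a joint induction. If $s(\bu)=0$, let $W_\bu$ be edgeless on $\nu(\bu)$ vertices. At step $i\ge1$, the finitely many $W_\bu$ with $s(\bu)<i$ have been defined. As $D$ is non-zero at these points, interpolation gives a polynomial $r_i$ such that
$$q_i(\bu)=p(G_i;\bk)+D(\bu)r_i(\bu)$$
equals $\hom(G_i,W_\bu)$ at all of them. Then, for each $\bu$ with $s(\bu)=i$, use Lemma~\ref{lem:prescribe} to choose $W_\bu$ on $\nu(\bu)$ vertices with $\hom(G_\ell,W_\bu)=q_\ell(\bu)$ for $1\le\ell\le i$.

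Now $\hom(G_i,W_\bu)=q_i(\bu)$ for every $\bu$. On $Z$ this holds because $D$ vanishes, for $s(\bu)<i$ by the choice of $r_i$, and for $s(\bu)\ge i$ by the choice of $W_\bu$. Finally, $\hom(K_1,W_\bu)=\nu(\bu)$.
\end{proof}

\begin{thm}\label{thm:criterion}
A recursively enumerable family of simple graphs is $\C$-coverable if and only if it is polynomially parametrized.
\end{thm}
\begin{proof}
Only sufficiency remains. Let $\kappa$ and $p(G;\bx)$ parametrize $\cH$. We do not assume that they are computable. By Hilbert's basis theorem, the ideal of $\Q[\bx,\bx']$ generated by all the polynomials $p(G;\bx)-p(G;\bx')$ is generated by those with $G$ in some finite set $\mathcal G$. Let $I$ be the set of $\bk\in\N^h$ for which some $H\in\cH$ satisfies
$$p(G;\bk)=\hom(G,H)\quad\text{for all }G\in\mathcal G.$$
Then $I$ is recursively enumerable. For such $\bk$ and $H$ we have $p(G;\bk)=p(G;\kappa(H))$ for $G\in\mathcal G$, and hence for all $G$. So $H$ is determined by $\bk$, and we call it $H_\bk$. Every $H\in\cH$ occurs as $H_{\kappa(H)}$, and Proposition~\ref{prop:extension} applies.
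\end{proof}

The graphs with $\bc\le b$ form a decidable, polynomially parametrized family. Thus every family in Theorem~\ref{thm:GGN} lies in one that meets the criterion.

\subsection{Examples}

\begin{example}\label{ex:powers}
Let $B^{\square k}$ be the $k$th Cartesian power of a fixed simple graph $B$. A homomorphism to $B^{\square k}$ from a connected graph $G$ is non-constant in at most $|E(G)|$ coordinates. Hence
$$\hom(G,B^{\square k})=\sum_{j\le|E(G)|}c_j(G)\binom kj|V(B)|^{k-j},$$
where $c_j(G)$ counts the homomorphisms to $B^{\square j}$ with no constant coordinate. This is a polynomial in $k$ and $|V(B)|^k$, as was shown for the hypercubes $Q_k=K_2^{\square k}$ in~\cite[Prop.~3.19]{GGN}. By Theorem~\ref{thm:criterion}, the powers of $B$ are $\C$-coverable.
\end{example}

Our second example shows that recursive enumerability is needed. Given positive integers $b_0,b_1,\dots$, let $Z_k$ be the disjoint union of $b_j\binom kj$ cycles of length $j+3$ for each $0\le j\le k$.

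\begin{proposition}\label{prop:re}
The family $\{Z_k:k\in\N\}$ is polynomially parametrized. It is $\C$-coverable if and only if the sequence $(b_j)$ is computable.
\end{proposition}
\begin{proof}
Put $N(k)=|V(Z_k)|$. For connected $G$, let $\lambda(G)$ count the homomorphisms from $G$ to the infinite path on $\Z$ that send a chosen vertex to $0$. Then $\hom(G,C_\ell)=\ell\lambda(G)$ for $\ell>|V(G)|$. It follows that
$$p(G;k,y)=\hom(G,Z_k)+(y-N(k))\lambda(G)$$
is $y\lambda(G)$ plus a fixed finite combination of the $\binom kj$, and so is a polynomial in $k$ and $y$. This gives the parametrization $Z_k\mapsto(k,N(k))$. If $(b_j)$ is computable, Theorem~\ref{thm:criterion} applies.

Conversely, let $(W_\bu)$ cover the family, and let $J$ be the set of indices at which its members occur. We have $\hom(C_4,Z_k)=6N(k)+8b_1k$. So there are rational polynomials $\alpha,\beta$ such that $\alpha(\bu)=k$ and $\beta(\bu)=N(k)$ whenever $W_\bu=Z_k$.

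Let $J^*$ be the set of positive integer points of the Zariski closure of $J$. Since $J$ consists of integer points, its closure is defined by finitely many rational polynomials, and so $J^*$ is decidable. The polynomial identity $\hom(G,W_\bu)=p(G;\alpha(\bu),\beta(\bu))$ extends from $J$ to $J^*$. Thus, if $\bu\in J^*$ and $\alpha(\bu)=k\in\N$, then
$$\hom(C_{2r},W_\bu)-\hom(C_{2r},Z_k)=(\beta(\bu)-N(k))\binom{2r}{r}\qquad(r\ge2).$$
The left side is a difference of traces of matrix powers, so its generating function in $r$ is rational. That of $\binom{2r}r$ is not. Hence $\beta(\bu)=N(k)$. We can therefore compute $N(k)$ by searching $J^*$ for a point with $\alpha(\bu)=k$. Given $b_0$, the values $N(k)$ determine $b_1,b_2,\dots$ recursively.
\end{proof}

\subsection{Hypercubes and real weights}

Real weights bring an obstruction that comes from positivity. The proof uses the gluing of labelled graphs, as in the work of Freedman, Lov\'asz and Schrijver~\cite{FLS}.

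\begin{thm}\label{thm:cubes}
No infinite family of hypercubes is $\R$-coverable.
\end{thm}
\begin{proof}
Let $(H_\bk)$, $\bk\in\N^h$, be strongly polynomial with real weights, and write $\|G\|=|V(G)|+|E(G)|$. A real symmetric matrix $A$ satisfies $\max|a_{i,j}|^4\le{\rm tr}\,A^4=\hom(C_4,A)$. So there is $c\in\N$ such that both the order of $H_\bk$ and the absolute values of its weights are at most $(2|\bk|)^c$. Consequently $\hom(G,H_\bk)$ has degree at most $c\|G\|$.

Let $G_1,\dots,G_R$ be graphs with $\|G_i\|\le m$, each having $t$ distinct labelled vertices. For $\bv\in V(H)^t$, let $\hom_\bv(G_i,H)$ be the contribution to $\hom(G_i,H)$ of the maps that send the labelled vertices to $\bv$. We claim that if the functions $\bv\mapsto\hom_\bv(G_i,H)$ are linearly independent for some term $H$ of the sequence, then
\begin{equation}\label{eq:rank}
R\le(2cm+1)^h\bigl(2h(2cm+1)\bigr)^{ct}.
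\end{equation}
Suppose that \eqref{eq:rank} fails. Counting linear equations, we find a non-trivial real combination $f(H,\bv)=\sum_i\lambda_i\hom_\bv(G_i,H)$ that vanishes on $V(H_\bk)^t$ for all $\bk\in\{1,\dots,2cm+1\}^h$. If $G_iG_j$ denotes the graph obtained by identifying equally labelled vertices, then
$$\sum_\bv f(H_\bk,\bv)^2=\sum_{i,j}\lambda_i\lambda_j\hom(G_iG_j,H_\bk).$$
This polynomial has degree at most $2cm$ and vanishes on the grid, so it is zero. Hence $f$ vanishes on every term of the sequence, which proves the claim.

Now let $s\ge3$, $n=2^s$ and $X=\{0,1\}^s$. For each $A\subseteq X$ of size $n/2$, define a graph $G_A$ with $t=2s+2$ labelled vertices $o$, $y$ and $u_{i,e}$, where $1\le i\le s$ and $e\in\{0,1\}$. For each $a\in A$ add a vertex $z_a$ adjacent to $o$. Join $z_a$ to each of $y,u_{1,a_1},\dots,u_{s,a_s}$ by a new path of length $n/2-1$. Then $\|G_A\|\le n^3$.

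Suppose that some $Q_k$ with $k\ge n$ is a term of the sequence. Regard its vertices as the subsets of a $k$-set containing $X$. For $B\subseteq X$ of size $n/2$, let $\bv_B$ be the assignment
$$o\mapsto\emptyset,\qquad y\mapsto B,\qquad u_{i,e}\mapsto\{x\in X:x_i=e\}.$$
A homomorphism extending $\bv_B$ sends each $z_a$ to a singleton $\{x\}$. There is a walk of length $n/2-1$ from $\{x\}$ to a set of size $n/2$ exactly when that set contains $x$. So the conditions on $z_a$ say that $x=a$ and $a\in B$. Hence $\hom_{\bv_B}(G_A,Q_k)\ne0$ if and only if $A=B$.

We thus have $\binom{n}{n/2}\ge2^{2^{s-1}}$ independent functions, whereas the right side of \eqref{eq:rank} is $2^{O(s^2)}$. For large $s$ this is impossible, so the sequence contains no $Q_k$ with $k\ge2^s$.
\end{proof}

\section{Star forests and switching}\label{sec:switch}

\subsection{Switching components}

A {\em switching component} is a pair of distinct lattice sets that have the same number of points on every line in some prescribed directions. Alpers and Larman~\cite{AL} used the pigeonhole principle to find switching components whose size is polynomial in the number of directions. We repeat their argument for the directions that we need. The fact that switching components have equal moments of low order, which we also use, is due to Alpers and Tijdeman~\cite{AT}.

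\begin{lem}\label{lem:switch}
For each $m\ge16$ there is a non-zero polynomial
$$A(z,w)=\sum_{0\le a,b<m^3}\varepsilon(a,b)z^aw^b,\qquad\varepsilon(a,b)\in\{-1,0,1\},$$
such that $A(z,z^n)=0$ for $1\le n\le m$.
\end{lem}
\begin{proof}
Put $L=m^3$. To each of the $2^{L^2}$ subsets $X$ of $\{0,\dots,L-1\}^2$ associate the list of polynomials $\sum_{(a,b)\in X}z^{a+bn}$, $1\le n\le m$. Each has degree less than $(m+1)L$ and coefficients in $\{0,\dots,L\}$, so there are at most $(L+1)^{m(m+1)L}$ lists. For $m\ge16$ we have $L>m(m+1)\log_2(L+1)$. Hence two subsets have the same list. Let $\varepsilon$ be the difference of their indicator functions.
\end{proof}

\subsection{Continuum many sequences}

The idea is to alter one sequence by infinitely many switches. A large switch changes no early term and is invisible to small graphs $G$. Since it has polynomial size, it fits inside every term that it does change.

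\begin{thm}\label{thm:switch}
There are strongly polynomial sequences $(H^S_n)_{n\in\N}$ of star forests, one for each $S\subseteq\N$, with the following properties.
\begin{itemize}
\item[(i)] Each $H_n^S$ is an induced subgraph of $H_{n+1}^S$.
\item[(ii)] If $\cH$ is polynomially parametrized, then there are only countably many $S$ such that $H^S_n\in\cH$ for infinitely many $n$.
\end{itemize}
\end{thm}
\begin{proof}
Let $m_1=16$ and $m_{i+1}=m_i^3$. Let $A_i$ and $\varepsilon_i$ be given by Lemma~\ref{lem:switch} for $m=m_i$, with $\varepsilon_i$ extended by zero. For $0\le a,b<n^3$ put
$$\mu^S_n(a,b)=n+\sum_{i\in S,\ m_i\le n}\varepsilon_i(a,b).$$
The sum has fewer than $n$ terms, so $\mu_n^S(a,b)\ge1$. Define $H_n^S$ to be the disjoint union
$$H^S_n=\bigcup_{0\le a,b<n^3}\mu_n^S(a,b)\,K_{1,\,a+bn+1}.$$
At most one new term enters the sum when $n$ increases by one. So $\mu^S_{n+1}(a,b)\ge\mu^S_n(a,b)$, and (i) follows.

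Let $G$ be connected, and let $P(x)$ be the polynomial $\hom(G,K_{1,x+1})$. Put
$$\delta_i(n)=\sum_{a,b}\varepsilon_i(a,b)P(a+bn).$$
This is a polynomial in $n$ of degree at most $\deg P$. It vanishes for $1\le n\le m_i$, because then $A_i(z,z^n)=0$. In particular, it is identically zero when $m_i>\deg P$. Therefore, for all $n\in\N$,
\begin{align*}
\hom(G,H_n^S)&=n\sum_{0\le a,b<n^3}P(a+bn)+\sum_{i\in S,\ m_i\le n}\delta_i(n)\\
&=n\sum_{0\le a,b<n^3}P(a+bn)+\sum_{i\in S,\ m_i\le\deg P}\delta_i(n).
\end{align*}
The last expression is a polynomial in $n$, so $(H_n^S)$ is strongly polynomial. For arbitrary $G$, write $q_S(G;n)=\hom(G,H_n^S)$.

Different sets $S,S'$ give different sequences. Let $i$ be the least element of their symmetric difference, and take $n=m_{i+1}$. The difference between the numbers of components $K_{1,x+1}$ in $H_n^S$ and $H_n^{S'}$ is the coefficient of $z^x$ in $\pm A_i(z,z^n)$, since $A_{i+1}(z,z^n)=0$. This polynomial is non-zero, as the exponents $a+bn$ with $0\le a,b<n$ are distinct.

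To prove (ii), let $\kappa$ and $p(G;\bx)$ parametrize $\cH$. For each $S$ such that $H_n^S\in\cH$ for infinitely many $n$, let $\mathfrak a_S\subseteq\Q[x_0,\bx]$ be the ideal of polynomials that vanish at all the corresponding points $(n,\kappa(H_n^S))$. It contains $p(G;\bx)-q_S(G;x_0)$ for every $G$.

If $\mathfrak a_S=\mathfrak a_{S'}$, then $q_S(G;x_0)-q_{S'}(G;x_0)$ lies in $\mathfrak a_S$. It has infinitely many roots and so is zero. By Lov\'asz's theorem the two sequences coincide, and $S=S'$. Since $\Q[x_0,\bx]$ is countable and Noetherian, it has only countably many ideals, and (ii) follows.
\end{proof}

\subsection{Interpretations}

A {\em basic sequence} $(\mathbf B_n)$, in the sense of~\cite{GNO}, consists of a fixed number of marked points and marked linear orders, where the lengths of the orders are non-constant polynomials in $n$. A {\em quantifier-free interpretation} turns each $\mathbf B_n$ into a graph. Its vertices are the $r$-tuples satisfying one fixed quantifier-free formula, and its adjacency is given by another. The resulting sequences are strongly polynomial~\cite{GNO}. There are only countably many of them, so Theorem~\ref{thm:switch} has the following consequence.

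\begin{corollary}\label{cor:GNO}
There is a strongly polynomial sequence of star forests, each an induced subgraph of the next, that shares only finitely many graphs with any quantifier-free interpretation of a basic sequence.
\end{corollary}

The same argument applies to any other countable supply of strongly polynomial sequences. There is also a counterexample to the conjecture in closed form.

\begin{example}
Let $L_n$ be obtained from the path $1,2,\dots,n$ by replacing vertex $i$ with $a(i)=i(n+1-i)$ pairwise non-adjacent twins. Then $L_n$ is an induced subgraph of $L_{n+1}$. For connected $G$ we have
$$\hom(G,L_n)=\sum_f\sum_{i=1}^n\prod_{v\in V(G)}a(i+f(v)),$$
where $f$ runs over the finitely many homomorphisms from $G$ to the path on $\Z$ that send a chosen vertex to $0$. Indeed, if $i+f$ leaves $\{1,\dots,n\}$, then it takes the value $0$ or $n+1$, and the product vanishes. So $(L_n)$ is strongly polynomial.

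Suppose that $(L_n)$ is a quantifier-free interpretation of a basic sequence. Replace each linear order by $(\Q,<)$, and let $\Gamma$ be the infinite graph defined by the same formulas. The finite induced subgraphs of $\Gamma$ are exactly those of the graphs $L_n$. An induced path in $L_n$ with at least four vertices contains no two twins, so it is a shortest path between its ends. The same therefore holds in $\Gamma$, and $\Gamma$ has pairs of vertices at arbitrarily large finite distances. This is impossible, because the order automorphisms act on $\Gamma$ with finitely many orbits on pairs of vertices.
\end{example}

\section{Branching cores and the converse}\label{sec:converse}

\subsection{Parities of counts}

A {\em counting function} $f(H,\bv)$, defined for simple graphs $H$ and $\bv\in V(H)^t$, is a rational polynomial in finitely many functions of the form
$$\#\{\bu\in V(H)^r:\varphi(\bv,\bu)\text{ holds in }H\},$$
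where $r\ge0$ and $\varphi$ is a Boolean combination of adjacencies and equalities. By inclusion--exclusion, $\sum_\bv f(H,\bv)$ is a fixed linear combination of homomorphism numbers~\cite[Lemma~2.3]{GNO}. It is therefore a polynomial along any strongly polynomial sequence of simple graphs.

The next lemma gives a degree bound that does not depend on $f$. Its proof compares the divisibility of finite differences with their size, as Hall~\cite{Hall} and Ruzsa~\cite{Ruzsa} did for congruence-preserving sequences.

\begin{lem}\label{lem:parity}
Let $(H_\bk)$, $\bk\in\N^h$, be a strongly polynomial sequence of simple graphs. Let $w$ and $f$ be counting functions on $t$-tuples with non-negative integer values, and suppose that $\sum_\bv w(H_\bk,\bv)$ has degree at most $d$. Then there is $q\in\N$ such that, on each residue class of $\N^h$ modulo $q$, the function
$$E(\bk)=\sum_\bv w(H_\bk,\bv)(-1)^{f(H_\bk,\bv)}$$
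is a polynomial of degree at most $d$.
\end{lem}
\begin{proof}
Let $b_j(\bk)=\sum_\bv w(H_\bk,\bv)\binom{f(H_\bk,\bv)}{j}$. This is a polynomial with integer values on $\N^h$. Since $f$ is bounded by a polynomial in $|V(H_\bk)|$, there is $D\in\N$ with $\deg b_j\le D(j+1)$ for all $j\ge0$. By the binomial theorem,
$$E(\bk)=\sum_{j\ge0}(-2)^jb_j(\bk),$$
and the sum is finite for each $\bk$.

Let $q\ge6D$ be a power of $2$. Let $\Delta_i$ be the forward difference operator in the $i$th variable, and let $\nabla_i=(1+\Delta_i)^q-1$ be the difference operator with step $q$. As $4$ divides $\binom qr$ for $0<r<q/2$, the operator $\nabla_i$ lies in the ideal $(4,\Delta_i^{q/2})$ of $\Z[\Delta_i]$. Hence, for a multi-index $\alpha$ with $|\alpha|=m$, the operator $\nabla^\alpha$ is an integer combination of operators
$$4^{m-e}\Delta^\beta,\qquad0\le e\le m,\quad|\beta|\ge3De.$$
If $e\ge1$ and $\Delta^\beta b_j\ne0$, then $j+1\ge3e$, and so $j\ge2e$. It follows that $4^m$ divides $\nabla^\alpha E(\bk)$.

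On the other hand $|E|\le b_0$, so $|\nabla^\alpha E(\bk)|=O(2^mm^d)$ for fixed $\bk$. Therefore $\nabla^\alpha E(\bk)=0$ for all but finitely many $\alpha$. Newton's formula
$$E(\bk+q\bx)=\sum_\alpha\nabla^\alpha E(\bk)\prod_{i=1}^h\binom{x_i}{\alpha_i}\qquad(\bx\in\Z_{\ge0}^h),$$
applied for $\bk\in\{1,\dots,q\}^h$, shows that $E$ is a polynomial on each residue class. The bound $|E|\le b_0$ gives the degree.
\end{proof}

\subsection{Excluding a star forest}

\begin{thm}\label{thm:converse}
Let $\cH$ be a family of simple graphs, none of which contains a given star forest as a subgraph. Then $\cH$ is coverable if and only if $\bc$ is bounded on $\cH$.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{thm:GGN}. For the other, write $\cH=\{H_\bk:\bk\in I\}$, where $(H_\bk)$ is a strongly polynomial sequence of simple graphs and $I\subseteq\N^h$.

Choose $s$ such that no member of $\cH$ contains $sK_{1,s}$, and put $M=s(s+1)$. For $\bk\in I$, let $X_\bk$ be the set of vertices of $H_\bk$ of degree greater than $M$. Then $|X_\bk|<s$, since otherwise we could choose $s$ disjoint copies of $K_{1,s}$ greedily.

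It is enough to bound $\bc$ on each of finitely many subsets covering $I$. So we may assume that $|X_\bk|=b$ is constant on $I$, and then that the Zariski closure of $I$ is irreducible. In every finite partition of $I$, some part is now Zariski dense in $I$.

For $\bv=(x_1,\dots,x_b,v)$, define the counting function
$$w(H,\bv)=\mathbf 1[x_1,\dots,x_b\text{ are distinct}]\ \prod_{i=1}^b\binom{\deg x_i}{M+1}.$$
For $\bk\in I$, we have $w(H_\bk,\bv)>0$ exactly when $x_1,\dots,x_b$ list $X_\bk$. Let $d$ be the degree of the polynomial $\sum_\bv w(H_\bk,\bv)$.

Let $c_\ell(H,\bv)$ count the paths on $\ell$ vertices that start at $v$ and avoid $x_1,\dots,x_b$. Put
$$f_\ell=\binom{c_\ell-1}{M^\ell}^2,\qquad P_\ell(\bk)=\sum_\bv w(H_\bk,\bv)\bigl(1-f_\ell(H_\bk,\bv)\bigr).$$
Then $f_\ell$ is a counting function with non-negative integer values, and $P_\ell$ is a polynomial. Suppose that $\bk\in I$ and $w(H_\bk,\bv)>0$. Then $c_\ell\le M^\ell$, so $f_\ell=1$ if $c_\ell=0$, and $f_\ell=0$ otherwise. Thus, for $\bk\in I$, we have $P_\ell(\bk)=0$ exactly when $H_\bk-X_\bk$ has no path on $\ell$ vertices. Moreover,
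$$P_\ell(\bk)=\frac12\sum_\bv w(H_\bk,\bv)\bigl(1+(-1)^{f_\ell(H_\bk,\bv)}\bigr)\qquad(\bk\in I).$$

By Lemma~\ref{lem:parity}, the right side is a polynomial of degree at most $d$ on each of finitely many residue classes. One of these classes meets $I$ in a Zariski dense subset. Hence $P_\ell$ agrees on all of $I$ with a polynomial of degree at most $d$, where $d$ is independent of $\ell$.

The polynomials of degree at most $d$ form a finite-dimensional space. So there is a finite set $I_0\subseteq I$ such that any of them that vanishes on $I_0$ vanishes on $I$. Take $\ell>\max_{\bk\in I_0}|V(H_\bk)|$. Then $P_\ell$ vanishes on $I_0$, and hence on $I$. Thus every $H_\bk-X_\bk$ with $\bk\in I$ has maximum degree at most $M$ and no path on $\ell$ vertices. Its components therefore have at most $M^\ell$ vertices.

It remains to build the rooted tree. If $X_\bk$ is empty, add any one vertex to it. Arrange $X_\bk$ as a path starting at the root. Arrange the vertices of each component of $H_\bk-X_\bk$, in any order, as a path hanging from the last vertex of $X_\bk$. Every edge of $H_\bk$ joins a vertex to an ancestor. The height is bounded, so the hanging paths have boundedly many coloured isomorphism types. Paths of the same type are exchanged by automorphisms, and hence the number of orbits is bounded.
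\end{proof}

For example, the $2$-regular graphs $Z_k$ of Proposition~\ref{prop:re} have unbounded tree-depth, so they are not coverable. With all $b_j=1$ they are nevertheless $\C$-coverable.

We can now say exactly where Theorem~\ref{thm:GGN} can be turned into an equivalence, with $\bc$ or with any other parameter.

\begin{thm}\label{thm:dichotomy}
Let $\mathcal C$ be a class of simple graphs closed under taking subgraphs. The following are equivalent.
\begin{itemize}
\item[(i)] Some star forest does not belong to $\mathcal C$.
\item[(ii)] A subfamily of $\mathcal C$ is coverable if and only if $\bc$ is bounded on it.
\item[(iii)] There is a function $\gamma:\mathcal C\to\R$ such that a subfamily of $\mathcal C$ is coverable if and only if $\gamma$ is bounded on it.
\item[(iv)] There is a countable list of coverable families such that every coverable subfamily of $\mathcal C$ is contained in one of them.
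\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{thm:converse} shows that (i) implies (ii), and (ii) clearly implies (iii). Given (iii), the families $\{H\in\mathcal C:|\gamma(H)|\le c\}$, $c\in\N$, form a list as in (iv).

Suppose finally that (i) fails, and take any countable list of coverable families. By Theorem~\ref{thm:switch}, there is $S$ such that each family in the list contains $H_n^S$ for only finitely many $n$. Then $\{H_n^S:n\in\N\}$ is a coverable subfamily of $\mathcal C$ contained in none of them, so (iv) fails.
\end{proof}

\section{Concluding remarks}

We have not described the families that are coverable by simple graphs when arbitrary star forests are allowed as subgraphs. Theorem~\ref{thm:dichotomy} shows that such a description cannot take the form of a bound on a graph parameter or of a countable list of sequences. It would also have to account for the rank bound~\eqref{eq:rank} and for the arithmetic restriction in Lemma~\ref{lem:parity}. The first of these holds for real weights, while the proof of the second uses integrality. We do not know whether every $\R$-coverable family of simple graphs is coverable.

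\end{document}
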